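\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\vep}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Skew Mean Curvature Flow with Large Data and Unbounded Curvature}
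\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the skew mean curvature flow of an $n$-dimensional submanifold of $\R^{n+2}$, $n\ge2$, is locally well-posed for data of any size whose second fundamental form lies in $H^s$ with $s>(n-1)/2$. The submanifold need not be compact, and uniqueness is unconditional. This is half a derivative below the best earlier result for large data. The proof rests on a bound for the second fundamental form in $L^2_tL^\infty_x$, and we show that this bound fails for every $s<(n-1)/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Definition and backgrounds}

Let $\Sigma$ be a connected oriented manifold of dimension $n\ge2$ without boundary. For an immersion $F:\Sigma\to\R^{n+2}$ we write $g$, $\n$, $A$ and $H$ for the induced metric, the induced connections, the second fundamental form and the mean curvature vector. Let $J$ be the positive quarter turn of the normal plane. The Skew Mean Curvature Flow (SMCF) is the equation
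\begin{equation}\label{e:SMCF}
\p_tF=JH,
\end{equation}
or $(\p_tF)^\perp=JH$ if reparametrizations are allowed. It is the analogue for membranes of the vortex filament equation \cite{Je,Kh}. Analytically it is a quasilinear Schr\"odinger system. We measure regularity by the exponent $s$ for which $A\in H^s$. The scale invariant exponent is $s=\frac n2-1$.

Song and Sun \cite{SS} proved local existence for closed surfaces. Song \cite{So} proved existence and uniqueness for smooth closed submanifolds of every dimension. His lifespan depends on $\vol+\norm H_p^2+\norm A_{k_0,2}^2$, where $p>n$ and $k_0=[n/2]+1$. Huang and Tataru proved local well-posedness on $\Sigma=\R^n$ for $s>n/2$, first for small data \cite{HT1,HT2} and then for large data \cite{HT3}. They also proved uniqueness for $C^2$ solutions \cite{HT3}. To our knowledge $s>n/2$ is the best range known for large data. In this range $A$ is bounded, by the Sobolev embedding.

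Much more is known for small perturbations of a plane. For $n\ge3$ the flow is globally well-posed in the critical Besov space \cite{LSZZ,SZZ1}. For $n=2$, Zhang and Zhou \cite{ZZ} proved a priori bounds for all $s>0$. Shao, Zhang and Zhou \cite{SZZ2} then showed that the flow of small smooth data extends continuously exactly when $s\ge(\sqrt{89}-7)/10$, and they list large data as an open problem. For general cubic quasilinear Schr\"odinger equations on $\R^n$, Ifrim and Tataru \cite{IT} treat small data half a derivative above scaling. These results use the fact that fast waves escape to infinity, which is false on a closed submanifold and may be false for large data on $\R^n$.

The natural model on a closed manifold is the cubic Schr\"odinger equation with a fixed smooth metric. Burq, G\'erard and Tzvetkov \cite{BGT} proved that it is locally well-posed for $s>(n-1)/2$, and we know of no smaller exponent that is valid on every closed manifold. Tu and Zhou \cite{TZ} reach the corresponding exponent for Schr\"odinger maps from flat tori of dimension $n\ge3$ to $S^2$. In this paper we reach it for the SMCF, whose metric is rough, moves, and depends on the solution.

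\subsection{Main results}

A \emph{reference immersion} is a smooth immersion $F_*:\Sigma\to\R^{n+2}$ whose metric $g_*$ is complete and whose second fundamental form $A_*$ has all its derivatives in $L^2\cap L^\infty$. If $\Sigma$ is closed, every smooth immersion is a reference immersion. Let $N_*$ be its normal bundle, let $D$ denote its connections, and put
\[ r_*=(2+2\norm{A_*}_\infty)^{-1}. \]
We describe the flow as a normal graph $F=F_*+u$, where $u$ is a section of $N_*$ with $|u|\le r_*$. The orthogonal projection $\Pi_u$ from $N_*$ to the normal bundle of $F$ is invertible, and $(\p_tF)^\perp=JH$ becomes
\begin{equation}\label{e:graph}
\p_tu=\N(u):=\Pi_u^{-1}JH .
\end{equation}
A \emph{solution} on $[0,T]$ is a section $u\in L^\infty_t(L^2\cap W^{1,\infty})\cap L^2_tH^2$ with $|u|\le r_*$ that satisfies \eqref{e:graph} in the sense of distributions.

\begin{thm}\label{t:main}
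Let $n\ge2$, $s>\frac{n-1}2$ and $M>0$, and let $F_*$ be a reference immersion. There are $T,C>0$, depending only on $F_*$, $s$ and $M$, such that the following holds whenever $\norm{u_0}_{H^{s+2}}\le M$ and $|u_0|\le r_*/2$.
\begin{enumerate}
\item There is a solution $u\in C([0,T];H^{s+2})$ with $u(0)=u_0$, and
\begin{equation}\label{e:main}
\sup_{[0,T]}\norm{u(t)}_{H^{s+2}}+\int_0^T\norm{A(t)}_\infty^2\,dt\le C .
\end{equation}
\item It is the only solution in $L^\infty([0,T];H^{s+2})$ with this initial value.
\item The map $u_0\mapsto u$ is continuous from $H^{s+2}$ to $C([0,T];H^{s+2})$, and Lipschitz from $L^2$ to $C([0,T];L^2)$.
\item If $u_0\in H^\tau$ with $\tau>s+2$, then $u\in C([0,T];H^\tau)$ and $\norm{u(t)}_{H^\tau}\le C_\tau(1+\norm{u_0}_{H^\tau})$, where $C_\tau$ depends only on $F_*,s,M,\tau$.
\end{enumerate}
\end{thm}

\begin{rem}
The graph form is no restriction. By Lemma~\ref{l:graph}, the theorem applies to every $H^{s+2}$ immersion of a closed manifold. It also applies to every $F_0:\R^n\to\R^{n+2}$ with $\p^2F_0\in H^s$ whose metric is comparable to the Euclidean one. No smallness or non-trapping condition is imposed. For $s\le n/2$ the initial curvature may be unbounded.
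\end{rem}

For closed submanifolds the lifespan can be bounded by intrinsic quantities, as in \cite{So}. Fix $p>n$, let $\norm A_{k,q}=\sum_{l\le k}\norm{\n^lA}_q$, and set
\[ \E_{k,q}(F)=\vol+\norm H_p^2+\norm A_{k,q}^2 . \]

\begin{thm}\label{t:lifespan}
Let $1<q\le2$, let $k>\frac nq-\frac12$ be an integer, and let $E>0$. There are $T,C>0$, depending only on $n,p,q,k,E$, with the following property. If $\Sigma$ is closed and $F_0$ is a smooth immersion with $\E_{k,q}(F_0)\le E$, then the smooth solution of \eqref{e:SMCF} starting at $F_0$ exists on $[0,T]$ and satisfies $\int_0^T\norm A_\infty^2dt\le C$. Moreover $\norm{\n^lA(t)}_2\le C_l\norm{\n^lA(0)}_2$ for all $l\ge0$, with $C_l$ depending only on $n$, $l$ and $C$.
\end{thm}

For even $n$ this replaces Song's $k_0$ derivatives of $A$ in $L^2$ by $k_0-1$ derivatives. For odd $n$ it keeps $k_0$ derivatives and replaces $L^2$ by any $L^q$ with $q>2n/(n+2)$.

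Uniqueness comes from the following estimate. It requires only $A\in L^2_tL^\infty_x$, in place of the bounded curvature assumed in \cite{HT3}. For surfaces that are graphs over a plane, an estimate of this kind is proved in \cite{SZZ2}.

\begin{thm}\label{t:uniqueness}
Let $u_+$ and $u_-$ be solutions on $[0,T]$ with $|Du_\pm|\le L$. Suppose that $\ka(t)=1+\norm{D^2u_+(t)}_\infty+\norm{D^2u_-(t)}_\infty$ belongs to $L^2(0,T)$. Then, with $C=C(F_*,L)$,
\[ \norm{u_+(t)-u_-(t)}_2\le C\exp\Big(C\int_0^t\ka^2\Big)\norm{u_+(0)-u_-(0)}_2 . \]
\end{thm}

Our last result shows that the exponent $(n-1)/2$ cannot be lowered in Theorem~\ref{t:main}.

\begin{thm}\label{t:sharp}
Let $n\ge2$. There are smooth immersions $F_j:S^n\to\R^{n+2}$ and times $T_j\to0$ such that:
\begin{enumerate}
\item $F_j$ converges to the unit sphere in $H^{s+2}$ for every $s<\frac{n-1}2$;
\item the smooth solution starting at $F_j$ exists on $[0,T_j]$, and $\int_0^{T_j}\norm A_\infty^2dt\to\infty$.
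\end{enumerate}
Thus \eqref{e:main} is false for every $s<\frac{n-1}2$, however small $M$ and $T$ are.
\end{thm}

\subsection{Further problems}

Theorem~\ref{t:sharp} concerns the estimate \eqref{e:main}. It is not an ill-posedness theorem, and we have not been able to settle the following questions.
\begin{enumerate}
\item Is the SMCF of closed submanifolds well-posed for some $s<(n-1)/2$, in a class where $A\notin L^2_tL^\infty_x$?
\item What happens at $s=(n-1)/2$? For odd $n$, this asks whether Theorem~\ref{t:lifespan} holds with $q=2$ and $k=k_0-1$.
\end{enumerate}

\section{Local existence of SMCF}\label{s:existence}

\subsection{Idea of proof}

Song's energy inequality controls all derivatives of $A$ by $\int\norm A_\infty^2dt$. We bound this integral by dispersion instead of the Sobolev embedding. A wave of frequency $\la$ crosses a chart in time $\la^{-1}$. We prove a Strichartz estimate on intervals of about this length and add up the results. As in \cite{BGT,ST}, this costs half a derivative. The intervals are adapted to the size of the coefficients, an idea from the theory of quasilinear wave equations \cite{BC,Ta1}.

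The difficulty is that the estimate needs a $C^2$ metric, while in graph coordinates $g(t)$ is only H\"older continuous. We use two geometric facts. First, the rough part of $g(t)-g(t_0)$ is a change of variables, up to errors that are quadratic in the displacement or carry a factor of the curvature. So on each interval we may freeze the submanifold at the time when it is least curved. Second, the Gauss equation bounds the Riemann tensor of the frozen metric, which is therefore almost $C^2$ in harmonic coordinates. Harmonic coordinates are used in the same way for the wave equation in \cite{CS}.

The resulting inequality gains a power of $\la$ and is linear in the norm to be estimated. It can therefore be iterated, starting from the Sobolev embedding. It applies to any solution bounded in $H^{s+2}$, which is why uniqueness is unconditional. Solutions are then built by regularizing the data, following \cite{BS,ABITZ,HT3}. This last step uses Theorem~\ref{t:uniqueness}, whose proof in Section~\ref{s:uniqueness} does not depend on the results below.

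\subsection{The equation for normal graphs}

Throughout the paper
\[ \si_0=\frac{n+3}2,\qquad\si=s+2, \]
so that $s>\frac{n-1}2$ means $\si>\si_0$. Note that $H^{\si_0}\subset W^{1,\infty}$.

A reference immersion has bounded geometry. We fix charts $U_\al\cong B_4\subset\R^n$ of bounded overlap, oriented orthonormal frames $e_1,e_2$ of $N_*$ over them, and a partition of unity $\chi_\al$ supported in the balls $B_{1/2}$. We choose them so that $dF_*$, $g_*^{-1}$, $e_a$, $\chi_\al$ and the transition maps have all derivatives bounded uniformly in $\al$. The norm $\norm u_{H^\tau}=\norm{(1-\Delta_*)^{\tau/2}u}_2$ is equivalent to the $\ell^2$ sum of the norms $\norm{\chi_\al u}_{H^\tau(\R^n)}$, and also to that of the norms $\norm u_{H^\tau(B_3)}$; see \cite{GS}. In a chart, $u$ is an $\R^2$-valued function.

Let $F=F_*+u$ with $|u|\le\frac32r_*$. Then $dF=dF_*(\Id-A_*^u)+Du$, where the shape operator satisfies $|A_*^u|\le\frac34$. So $F$ is an immersion transverse to $N_*$. We write $\Psi[u]$ for a smooth function of $(x,u,\p u)$ whose derivatives are bounded uniformly in $\al$ when $|u|\le\frac32r_*$ and $\p u$ stays bounded. Since $A_{ij}=(\p_{ij}F)^\perp=\Pi_u\p_{ij}u+\Psi_{ij}[u]$, we have $1+|A|\simeq1+|D^2u|$ for graphs of bounded slope, and
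\begin{equation}\label{e:nondiv}
\N(u)=\CC^{ij}[u]\,\p_{ij}u+h[u],\qquad \CC^{ij}=g^{ij}\J,\qquad\J=\Pi_u^{-1}J\Pi_u,\qquad h[0]=JH_* .
\end{equation}

The equation also has divergence form. To see this, evaluate $\det(\p_1F,\dots,\p_nF,\N(u),e_a)$ in frames adapted to $F_*$ and to $F$. This gives
\begin{equation}\label{e:ham}
\sqrt{\det g_*}\,\det(\Id-A_*^u)\,\ip{J_*\N(u),e_a}=-\sqrt{\det g}\,\ip{H,e_a}=-\ip{\p_i(\sqrt{\det g}\,g^{ij}\p_jF),e_a}.
\end{equation}
The factor $\sqrt{\det g_*}\det(\Id-A_*^u)$ is a positive function of $(x,u)$ alone. Hence
\begin{equation}\label{e:div}
\N(u)=\p_i\big(W^i[u]\big)+W[u].
\end{equation}

\subsection{A Strichartz estimate on a moving submanifold}

In this subsection and the next, $2<p<\infty$ and $\frac2p+\frac nq=\frac n2$. We use the following special case of Tataru's estimates for small $C^2$ perturbations of the Laplacian. The statement is invariant under scaling.

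\begin{thm}[Tataru \cite{Ta2}; see also \cite{ST,MMT}]\label{t:Tataru}
There are $\vep_0,C>0$, depending only on $n$ and $p$, with the following property. Let $a$ be a real symmetric matrix function on $\R^n$ that equals $\Id$ outside a ball of radius $r$ and satisfies $|a-\Id|+r|\p a|+r^2|\p^2a|\le\vep_0$. Then for every interval $I$ and every $t_1\in I$,
\[ \norm\psi_{L^p(I;L^q)}\le C\norm{\psi(t_1)}_2+C\norm{(\p_t-i\p_ja^{jk}\p_k)\psi}_{L^1(I;L^2)} . \]
\end{thm}

Put $\norm\psi_{H^2_\la}=\sum_{k\le2}\la^{-k}\norm{\p^k\psi}_2$.

\begin{prop}\label{p:linear}
Let $0<\eta<\frac14$ and $\Lambda\ge1$. There are $C$ and $\la_0$, depending only on $n,p,\eta,\Lambda$, such that the following holds for $\la\ge\la_0$. Let $I$ be a compact interval and let $b:I\to[1,\la^{1/2}]$ be continuous, with $\int_Ib^2dt\le\la^{-1}$. Let $G:I\times B_3\to\R^{n+2}$ be smooth in $x$ and Lipschitz in $t$ with values in $C^3$. Suppose that $g_{jk}=\ip{\p_jG,\p_kG}$ and $G$ satisfy
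\[ \Lambda^{-1}\le g\le\Lambda,\qquad|\p_tG|+|\p^2G|\le\Lambda b(t),\qquad|\p^3G|\le\Lambda\la b(t). \]
Let $\psi$ be a complex function supported in $I\times B_1$ and Lipschitz in $t$ with values in $H^2$. Put $f=(\p_t-ig^{jk}\p_{jk})\psi$. Then for every $t_1\in I$,
\[ \norm\psi_{L^p(I;L^q)}\le C\norm{\psi(t_1)}_2+C\int_I\Big(\norm f_2+\la^{1+\eta}\,b\,\norm\psi_{H^2_\la}\Big)dt . \]
\end{prop}

\begin{proof}
\emph{Step 1: freezing the metric.} Choose $t_0\in I$ with $\ka:=b(t_0)=\min_Ib$. Put $G_0=G(t_0)$, $\gamma=g(t_0)$ and $\phi=G(t)-G_0$. Then
\[ |\phi|\les\int_Ib\le\ka^{-1}\int_Ib^2\le(\ka\la)^{-1},\qquad|\p^2\phi|\les b . \]
Interpolating between these bounds gives $|\p\phi|\les(b/\la)^{1/2}\le\la^{-1/4}$ on $B_{5/2}$. Let
\[ X^k=\gamma^{kl}\ip{\p_lG_0,\phi} \]
be the tangential part of the displacement. The first two derivatives of $\gamma^{kl}\p_lG_0$ are $O(\ka)$ and $O(\la\ka)$, so
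\begin{equation}\label{e:X}
|X|\les(\ka\la)^{-1},\qquad|\p X|\les(b/\la)^{1/2},\qquad|\p^2X|+|\p_tX|\les b .
\end{equation}
For large $\la$ the map $\Phi_t=\mathrm{id}+X(t)$ is thus an embedding of $B_{5/2}$ that is $C^1$-close to the identity.

We have $\ip{\p_iG_0,\p_j\phi}=\p_j(\gamma_{ik}X^k)+O(\ka|\phi|)=\gamma_{ik}\p_jX^k+O(\la^{-1})$. Expanding $g$ and $\Phi_t^*\gamma$ therefore gives
\begin{align*}
g_{ij}&=\gamma_{ij}+\gamma_{ik}\p_jX^k+\gamma_{jk}\p_iX^k+O(\la^{-1}+|\p\phi|^2),\\
(\Phi_t^*\gamma)_{ij}&=\gamma_{ij}+\gamma_{ik}\p_jX^k+\gamma_{jk}\p_iX^k+O(\ka|X|+|\p X|^2).
\end{align*}
Hence $g=\Phi_t^*\gamma+O(b/\la)$.

Define $\tilde\psi$ by $\psi(t,x)=\tilde\psi(t,\Phi_t(x))$. It is supported in $B_{3/2}$, its $L^2$ and $L^q$ norms are comparable to those of $\psi$, and $\norm{\tilde\psi}_{H^2_\la}\les\norm\psi_{H^2_\la}$. Put $\tilde f=(\p_t-i\gamma^{kl}\p_{kl})\tilde\psi$. By the chain rule and \eqref{e:X}, the difference $f-\tilde f\circ\Phi_t$ is $O\big(b\la^{-1}|\p^2\tilde\psi|+b|\p\tilde\psi|\big)\circ\Phi_t$. Thus
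\begin{equation}\label{e:frozen}
\norm{\tilde f}_2\les\norm f_2+\la b\norm\psi_{H^2_\la}.
\end{equation}

\emph{Step 2: harmonic coordinates.} We have $|\p\gamma|\les\ka$, and the Gauss equation gives $|\mathrm{Rm}(\gamma)|\les\ka^2$. We claim that near each $y_0\in B_2$ there are coordinates $z$ on $B(y_0,c/\ka)$ with the following properties. They are uniformly bi-Lipschitz, $z(y_0)=0$ and $|\p_y^2z|\les\ka$. The inverse metric $a$ in these coordinates satisfies
\begin{equation}\label{e:harm}
a(0)=\Id,\qquad|\p a|\les\ka,\qquad[\p a]_{C^{1-\eta}}\les\ka^{2-\eta}.
\end{equation}

This is the usual construction (cf.~\cite{JK}). After an affine change of variables and a rescaling by $\ka/c'$, we have $|\gamma-\Id|+|\p\gamma|+|\mathrm{Rm}|\les c'$ on the unit ball. Solve $\Delta_\gamma z=0$ with $z=y$ on the boundary. With $m=2n/\eta$, elliptic estimates give $\norm{z-y}_{W^{2,m}}\les c'$. For small $c'$ the map $z$ is therefore a chart, and $a$ is bounded in $W^{1,m}$. In harmonic coordinates $a^{kl}\p_{kl}a^{ij}=O(|\mathrm{Ric}|+|\p a|^2)$. Interior estimates then bound $a$ in $W^{2,m/2}\subset C^{1,1-\eta}$ on a smaller ball. Both sets of Christoffel symbols are now bounded, and so $\p_y^2z$ is bounded. A further affine change gives the normalization at $y_0$, and scaling back proves the claim.

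\emph{Step 3: localization.} Let $r=\ka^{-1}\la^{-\eta}$. Let $\bar a$ be the convolution of $a$ with an even mollifier at scale $\ka^{-1}\la^{-1/2}$. By \eqref{e:harm}, on any ball $|z|\les r$,
\[ |a-\bar a|\les\la^{-1+\eta/2},\qquad|\bar a-\Id|+r|\p\bar a|+r^2|\p^2\bar a|\les\la^{-\eta}. \]
For large $\la$ we can therefore cut $\bar a$ off to $\Id$, without changing it on $z(B(y_0,r))$, so that Theorem~\ref{t:Tataru} applies.

Take a partition of unity $\{\zeta\}$ on $B_{3/2}$, subordinate to balls $B(y_0,r)$ of bounded overlap, with $|\p^k\zeta|\les r^{-k}$. On each ball,
\[ (\p_t-i\p_{z^j}\bar a^{jk}\p_{z^k})(\zeta\tilde\psi)=\zeta\tilde f+O\big(\la^{-1+\eta/2}|\p^2\tilde\psi|+r^{-1}|\p\tilde\psi|+r^{-2}|\tilde\psi|\big). \]
Here $r^{-1}\le\la^\eta b$ and $r^{-2}\le\la b$. So the $\ell^2$ sum over the balls of the $L^2$ norms of the error terms is $O(\la^{1+\eta}b\norm\psi_{H^2_\la})$. Since $p,q\ge2$, we have $\norm{\tilde\psi}^2_{L^pL^q}\les\sum_\zeta\norm{\zeta\tilde\psi}^2_{L^pL^q}$. Theorem~\ref{t:Tataru}, Minkowski's inequality and \eqref{e:frozen} complete the proof.
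\end{proof}

\subsection{Space-time estimate of the second fundamental form}

\begin{prop}\label{p:key}
Let $\si>\si_0$ and $T\le1$. Every solution on $[0,T]$ with $\norm u_{L^\infty H^\si}\le M$ satisfies
\[ \int_0^T\norm{u(t)}_{W^{2,\infty}}^2dt\le C(F_*,\si,M). \]
\end{prop}

\begin{proof}
Lowering $\si$, we may assume that $\beta:=\frac n2+2-\si$ lies in $(0,\frac12)$. Implicit constants may depend on $F_*,\si,M$. By the equation, $u$ is Lipschitz in $t$ with values in $L^2$. In particular $\norm{u(t)}_{H^\si}\le M$ for every $t$.

Let $P_{\le\nu}$, $\nu=1,2,4,\dots$, be the usual multipliers on $\R^n$, with symbols equal to $1$ for $|\xi|\le\nu$ and to $0$ for $|\xi|\ge2\nu$. Put $P_1=P_{\le1}$ and $P_\nu=P_{\le\nu}-P_{\le\nu/2}$. Set $u^\al=\chi_\al u$ and
\[ \omega_\nu(t)=\nu^2\sup_\al\norm{P_\nu u^\al(t)}_\infty\les\nu^\beta . \]
Since $\norm u_{W^{2,\infty}}\les\sum_\nu\omega_\nu$, it suffices to show that $\norm{\omega_\nu}_{L^2(0,T)}$ decays like a power of $\nu$. Fix a large dyadic $\la$ and define
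\[ b(t)=1+\sum_\nu\min(1,\la/\nu)\,\omega_\nu(t),\qquad\mathcal B_\la=1+\norm b_{L^2(0,T)} . \]
The function $b$ is continuous and $b\les\la^\beta$, so $b\le\la^{1/2}$ for large $\la$. We will prove that, for some $\delta>0$,
\begin{equation}\label{e:gain}
\norm{\omega_\la}_{L^2(0,T)}\les\la^{-\delta}\mathcal B_\la .
\end{equation}

\emph{Step 1: the smoothed submanifold.} Fix $\chi'\in C_c^\infty(B_1)$ equal to $1$ on $B_{3/4}$, and $\chi''\in C^\infty_c(B_2)$ equal to $1$ on $B_1$. Let $v=\sum_\al\chi'P_{\le\la}u^\al$, where each term is a section supported in its own chart. Then $u-v=\sum_\al\chi'P_{>\la}u^\al$, and
\begin{equation}\label{e:v}
\norm{u-v}_{W^{1,\infty}}\les b/\la,\qquad\norm v_{W^{2,\infty}}\les b,\qquad\norm v_{W^{3,\infty}}\les\la b .
\end{equation}
In particular $|v|\le\frac32r_*$ and $|Dv|\les1$. By \eqref{e:div} and \eqref{e:v},
\[ \p_tu^\al=\chi_\al\N(v)+\p_i\,O(b/\la)+O(b/\la), \]
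and $\N(v)=O(b)$. Applying $P_{\le\la}$ gives
\begin{equation}\label{e:vt}
\norm{\p_tv}_\infty\les b,\qquad\norm{\p_tv}_{W^{1,\infty}}\les\la b .
\end{equation}
So in every chart $G=F_*+v$ satisfies the pointwise hypotheses of Proposition~\ref{p:linear}, with $\Lambda\les1$.

\emph{Step 2: a scalar equation at frequency $\la$.} Let
\[ m_\al(t)=\norm{u(t)}_{H^\si(B_3)}+\norm{H_*}_{H^\si(B_3)},\qquad\text{so that}\quad\sum_\al m_\al(t)^2\les1 . \]
Put $\hat\CC=\chi''\CC[u]$. By \eqref{e:nondiv} we have $\p_tu^\al=\hat\CC^{ij}\p_{ij}u^\al+h^\al$, where $h^\al$ involves only $x$, $u$ and $\p u$. Since $\si-1>n/2$, Moser's estimate gives
\[ \norm{h^\al}_{H^{\si-1}}+\norm{\hat\CC-\chi''\CC[0]}_{H^{\si-1}}\les m_\al . \]
In particular $\norm{P_\la h^\al}_2\les\la^{1-\si}m_\al$. Write $u_\la^\al=P_\la u^\al$. The supports of the symbols show that
\[ P_\la(\hat\CC\,\p^2u^\al)-\hat\CC\,\p^2u^\al_\la=[P_\la,\hat\CC]\,\p^2P_{>\la/16}u^\al+P_\la\big((P_{>\la/16}\hat\CC)\,\p^2P_{\le\la/16}u^\al\big). \]

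By \eqref{e:v}, $\hat\CC=\chi''\CC[v]+O(b/\la)$. Hence $|\hat\CC(x)-\hat\CC(y)|\les b(|x-y|+\la^{-1})$, and the commutator has norm $O(b/\la)$ on $L^2$. The first term on the right is therefore $O(\la^{1-\si}bm_\al)$ in $L^2$.

In the second term, $\hat\CC-\chi''\CC[0]$ contributes $O(\la^{1-\si}bm_\al)$, because $\norm{\p^2P_{\le\la/16}u^\al}_\infty\les b$. The smooth function $\chi''\CC[0]$ contributes $O(\la^{-\si}m_\al)$. Replacing $\hat\CC$ by $\CC[v]$ in $\hat\CC\,\p^2u_\la^\al$ costs another $O(\la^{1-\si}bm_\al)$ on $B_1$. Thus
\begin{equation}\label{e:para}
\norm{\p_tu_\la^\al-g^{jk}[v]\,\J[v]\,\p_{jk}u^\al_\la}_{L^2(B_1)}\les\la^{1-\si}b\,m_\al .
\end{equation}

Let $\xi=\Pi_ve_1/|\Pi_ve_1|$, and define $\Theta[v]:\R^2\to\mathbb C$ by $\Theta z=\ip{\Pi_vz,\xi}+i\ip{\Pi_vz,J\xi}$. This real linear map is uniformly invertible, and $\Theta\J[v]=i\Theta$. By \eqref{e:v} and \eqref{e:vt}, we have $|\p\Theta|\les b$ and $|\p^2\Theta|+|\p_t\Theta|\les\la b$. So by \eqref{e:para} the function $\psi^\al=\chi'\Theta u_\la^\al$ satisfies
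\begin{equation}\label{e:psi}
\norm{\psi^\al}_{H^2_\la}\les\la^{-\si}m_\al,\qquad\norm{(\p_t-ig^{jk}[v]\p_{jk})\psi^\al}_2\les\la^{1-\si}b\,m_\al .
\end{equation}
Since $u^\al$ is supported in $B_{1/2}$, the decay of the kernel of $P_\la$ gives $\norm{u_\la^\al}_q\les\norm{\psi^\al}_q+\la^{-\si}$.

\emph{Step 3: summation.} Divide $[0,T]$ into $O(\la\mathcal B_\la^2)$ intervals $I$ with $\int_Ib^2\le\la^{-1}$. On each of them apply Proposition~\ref{p:linear} to every $\psi^\al$ and take the $\ell^2$ sum over $\al$. By \eqref{e:psi} and Minkowski's inequality,
\[ \Big\Vert\sup_\al\norm{u^\al_\la}_q\Big\Vert_{L^p(I)}\les\la^{-\si}\Big(1+\la^{1+\eta}\int_Ib\Big)\les\la^{\eta-\si}. \]
Now sum over the intervals and use Bernstein's inequality. Since $\frac nq=\frac n2-\frac2p$ and $p>2$,
\[ \norm{\omega_\la}_{L^2(0,T)}\le\norm{\omega_\la}_{L^p(0,T)}\les\la^{2+\frac nq}\,(\la\mathcal B_\la^2)^{\frac1p}\,\la^{\eta-\si}\le\la^{\beta-\frac1p+\eta}\,\mathcal B_\la . \]
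As $\beta<\frac12$, we can choose $p$ near $2$ and $\eta$ small so that the exponent is negative. This proves \eqref{e:gain} for large $\la$. For bounded $\la$ it is trivial.

\emph{Step 4: iteration.} Decrease $\delta$ so that $\beta/\delta$ is not an integer. Suppose that $\norm{\omega_\nu}_{L^2}\les\nu^\theta$ for all $\nu$, where $0<\theta<1$. Then $\mathcal B_\la\les\la^\theta$, and \eqref{e:gain} gives the same bound with $\theta-\delta$ in place of $\theta$. The bound holds with $\theta=\beta$. After finitely many steps it holds with some $\theta<0$.
\end{proof}

\subsection{Energy estimates and smooth solutions}

Consider the perturbed flow $(\p_tF)^\perp=JH+\vep H$ with $0\le\vep\le1$. Song \cite[Section 2.3]{So}, using the evolution equations of \cite{SS}, proved that its smooth solutions satisfy
\begin{equation}\label{e:Song}
\frac d{dt}\norm{\n^lA}_2^2\le C(n,l)\norm A_\infty^2\norm{\n^lA}_2^2,\qquad l\ge0 .
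\end{equation}
The proof uses only integration by parts and the universal interpolation inequality for tensors. It applies to graphs $u\in C([0,T];H^\infty)$ with $|u|\le r_*$ over any reference immersion. Indeed, the metrics are complete, all derivatives of $A$ lie in $L^2\cap L^\infty$, and the tangential velocity is smooth and bounded, so it can be removed by its flow.

Combining \eqref{e:Song} with Lemma~\ref{l:norms} gives the following estimate.

\begin{lem}\label{l:tame}
Let $u\in C([0,T];H^\infty)$ solve the perturbed flow, with $|u|\le r_*$, $\norm u_{L^\infty H^{\si_0}}\le M$ and $\int_0^T\norm A_\infty^2\le M$. Then for every integer $K\ge2$,
\[ \norm{u(t)}_{H^K}\le C(F_*,K,M)\big(1+\norm{u(0)}_{H^K}\big). \]
\end{lem}

Smooth solutions are obtained by parabolic regularization, as in \cite{SS,So}.

\begin{lem}\label{l:smooth}
Let $u_0\in H^\infty$ and $\norm{u_0}_\infty<r_*$. Then \eqref{e:graph} has a solution $u\in C([0,\tau];H^\infty)$ with $u(0)=u_0$. The time $\tau>0$ depends only on $F_*$, an upper bound for $\norm{u_0}_{H^{n+2}}$, and a lower bound for $r_*-\norm{u_0}_\infty$.
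\end{lem}

\begin{proof}
For $\vep>0$ the perturbed flow is a quasilinear system with principal part $(\J+\vep)g^{ij}\p_{ij}$. Its symbol has eigenvalues $-(\vep\pm i)|\xi|_g^2$, so it is parabolic. By the standard theory on manifolds of bounded geometry \cite{Am}, it has a local solution in $H^\infty$. This solution continues as long as its Sobolev norms stay bounded and $\norm u_\infty$ stays away from $r_*$.

Choose $\vep_1\le1$ so small that $\norm{u-u_0}_{H^{\si_0}}\le\vep_1$ keeps $\norm u_\infty$ away from $r_*$. As long as this inequality and $\int_0^t\norm A_\infty^2\le1$ hold, Lemma~\ref{l:tame} bounds every Sobolev norm of $u$ independently of $\vep$. The $H^{n+2}$ bound gives $\norm A_\infty+\norm{\p_tu}_2\le C$. By interpolation, $\norm{u-u_0}_{H^{\si_0}}\le Ct^\theta$ for some $\theta>0$. Both conditions therefore persist up to a time $\tau$ of the stated kind. As $\vep\to0$, a subsequence converges locally smoothly to the required solution.
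\end{proof}

\subsection{Proof of existence}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $\si'\in(\si_0,\si)$ and an integer $K>\max(\si,n+2)$. Let $u_0^j$ be the spectral projection of $u_0$ for $1-\Delta_*$ onto $[0,4^j]$. Then $u_0^j\in H^\infty$, and $|u_0^j|\le\frac58r_*$ for $j\ge j_0(F_*,s,M)$. Put
\[ c_j=2^{j\si}\norm{u_0^{j+1}-u_0^j}_2+2^{-j(K-\si)}\big(1+\norm{u_0^j}_{H^K}\big). \]
By the spectral theorem, $\sum_jc_j^2\les1+\norm{u_0}_{H^\si}^2$. Moreover the tails of this series tend to zero uniformly for $u_0$ in a compact subset of $H^\si$.

Let $u^j$ be the smooth solution with data $u_0^j$. Fix $j_1>j_0$. Let $T'\le1$ be the supremum of the times up to which all $u^j$ with $j_0\le j\le j_1$ exist and satisfy
\begin{equation}\label{e:boot}
\norm{u^j}_{H^{\si'}}\le M+1,\qquad|u^j|\le\tfrac78r_* .
\end{equation}
The constants below do not depend on $j_1$. Proposition~\ref{p:key}, with exponent $\si'$, bounds these solutions in $L^2([0,T');W^{2,\infty})$. Lemma~\ref{l:tame} and Theorem~\ref{t:uniqueness} then give, on $[0,T')$,
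\begin{equation}\label{e:two}
\norm{u^j}_{H^K}\le C2^{j(K-\si)}c_j\quad(j\le j_1),\qquad\norm{u^{j+1}-u^j}_2\le C2^{-j\si}c_j\quad(j<j_1).
\end{equation}
So the part of $u^{j+1}-u^j$ at frequency $2^m$ has $H^\si$ norm at most
\[ C\min\big(2^{(m-j)\si},2^{(j-m)(K-\si)}\big)(c_j+c_{j+1}). \]
By Young's inequality for sequences,
\begin{equation}\label{e:cauchy}
\norm{u^j(t)-u^i(t)}_{H^\si}^2\le C\sum_{l\ge i}c_l^2,\qquad j_0\le i\le j\le j_1 .
\end{equation}

Taking $i=j_0$ gives $\norm{u^j}_{H^\si}\le C$. Hence $\norm{\p_tu^j}_2\le C$, and so $\norm{u^j(t)-u_0^j}_{H^{\si'}}\le Ct^{1-\si'/\si}$. Choose $T\le1$ so small that this last bound implies $\norm{u^j}_{H^{\si'}}\le M+\frac12$ and $|u^j|\le\frac34r_*$ for $t\le T$. If $T'<T$, then \eqref{e:two} and Lemma~\ref{l:smooth} continue the solutions, together with \eqref{e:boot}, past $T'$. This is a contradiction, so $T'\ge T$ for every $j_1$. After halving $T$, all the bounds hold on the closed interval $[0,T]$.

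By \eqref{e:cauchy}, $u^j$ converges in $C([0,T];H^\si)$ to a solution $u$. Proposition~\ref{p:key} gives \eqref{e:main}, which proves (1).

By Proposition~\ref{p:key}, every solution in $L^\infty H^\si$ satisfies the hypothesis of Theorem~\ref{t:uniqueness}. This proves (2) and the Lipschitz bound in (3).

For fixed $j$, the map $u_0\mapsto u^j$ is Lipschitz in $L^2$ and bounded in $H^K$, so it is continuous into $C([0,T];H^\si)$. These maps converge to $u_0\mapsto u$ uniformly on compact sets, by \eqref{e:cauchy}. This proves the rest of (3).

For (4), take $K>\tau$ and replace $\si$ by $\tau$ in the definition of $c_j$. We already know \eqref{e:boot} on $[0,T]$. So \eqref{e:two} and \eqref{e:cauchy} hold there with $\tau$ in place of $\si$, and with constants depending only on $F_*,s,M,\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lifespan}]
The last assertion follows from the first by \eqref{e:Song}. Suppose that the first fails. Then there are smooth closed immersions $F_i$ with $\E_{k,q}(F_i)\le E$ for which it fails with $T=1/i$ and $C=i$.

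A bound on $\vol+\norm H_p$ with $p>n$ makes the Sobolev inequalities for tensors uniform (Mantegazza \cite{Ma}). Since $q(k+1)>n$, we obtain for the immersions $F_i$
\begin{equation}\label{e:Lr}
\norm{\n^jA}_{q(k+1)/(j+1)}\le C(E),\qquad0\le j\le k .
\end{equation}
In particular the volume is bounded, and $A$ is bounded in $L^m$ for some $m>n$. By Breuning's compactness theorem \cite[Theorem 1.1]{Br}, such a sequence has a subsequence that converges in $C^1$ to an immersion, after translations and reparametrizations by diffeomorphisms from a fixed manifold. We may assume that the orientations agree.

By Lemma~\ref{l:graph}, for large $i$ the $F_i$ are graphs $F_*+u_i$ over one reference immersion, with $|u_i|\le r_*/2$ and $|Du_i|\le1$. By \eqref{e:reverse}, \eqref{e:Lr} and H\"older's inequality, the $u_i$ are bounded in $W^{k+2,q}$. This space embeds in $H^{s+2}$ with $s=k-\frac nq+\frac n2>\frac{n-1}2$. Theorem~\ref{t:main} now gives smooth solutions on a common interval, with a common bound for $\int\norm A_\infty^2$. Removing the tangential velocity turns them into solutions of \eqref{e:SMCF}, which is a contradiction.
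\end{proof}

\section{Uniqueness of SMCF}\label{s:uniqueness}

\subsection{Idea of proof}

The normal part of an infinitesimal variation of the flow satisfies an $L^2$ estimate that involves only $\norm A_\infty^2$; see \cite{HT3}. For a finite difference we measure the normal part along the graph halfway between the two solutions. The quadratic terms in the equation for the difference then cancel, and the cubic terms are handled by interpolation. This midpoint energy appears in \cite[Section 4.2]{SZZ2} for surfaces that are graphs over a plane. We use it in all dimensions and over a curved reference.

\subsection{The linearized identity}

In this section constants depend on $F_*$ and on the bound $L$ for the slopes. For sections $m$ and $w$ of $N_*$, let
\[ E(m,w)=\int|\Pi_mw|^2\,d\mu_m=\int\ip{Q(x,m,Dm)w,w}\,d\mu_* , \]
where $d\mu_m$ is the volume form of $F_*+m$. The matrix $Q$ is smooth and uniformly positive, so $E(m,w)\simeq\norm w_2^2$. After one integration by parts, the differential of $E$ is
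\begin{equation}\label{e:dE}
E'(m,w)[\dot m,\dot w]=\int\big(2\ip{Qw,\dot w}+\ip{\mathcal R,\dot m}\big)d\mu_*,\qquad|\mathcal R|\les(1+|D^2m|)|w|^2+|w||Dw| .
\end{equation}
Here $\mathcal R$ depends on $(m,Dm,w,Dw)$ and affinely on $D^2m$.

\begin{lem}\label{l:linearized}
Let $m\in W^{2,\infty}$ with $|m|\le r_*$, let $w\in H^2$, and put $\phi=\Pi_mw$. Then
\[ E'(m,w)[\N(m),\N'(m)w]=2\int\ip{\phi,A^{ij}}\ip{JA_{ij},\phi}\,d\mu_m , \]
where $A$ and $J$ belong to $F_*+m$, and the left side is defined by \eqref{e:dE}.
\end{lem}

\begin{proof}
Both sides are integrals of quadratic forms in $(w,Dw,D^2w)$ whose coefficients are continuous functions of $(x,m,Dm,D^2m)$. By approximation we may assume that $m$ and $w$ are smooth and that $w$ has compact support.

Consider the family $F(t,\theta)=F_*+m+\theta w+t\N(m+\theta w)$. The left side is the derivative at $t=0$ of
\[ \int|(\p_\theta F)^\perp|^2d\mu\,\Big|_{\theta=0}. \]
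This integral does not change under reparametrizations that depend on $(t,\theta)$. We first reparametrize so that $\p_\theta F$ is normal when $t=0$, and then so that $\p_tF$ is normal for all $t$. Then $\p_tF=JH$ at $t=0$, for every $\theta$.

The tangential part of $\p_\theta F$ vanishes at $t=0$, so its time derivative there is tangential. Also $J$ is parallel for the normal connection. The first variation formula for $H$ therefore gives, at $t=\theta=0$,
\[ \big(\p_t(\p_\theta F)^\perp\big)^\perp=(\p_\theta\p_tF)^\perp=J(\p_\theta H)^\perp=J\big(\Delta\phi+\ip{\phi,A^{ij}}A_{ij}\big). \]
Finally, $\p_td\mu=-\ip{H,JH}d\mu=0$ and $\int\ip{J\Delta\phi,\phi}d\mu=0$.
\end{proof}

\subsection{Proof of uniqueness}

Theorem~\ref{t:uniqueness} is the case $f=0$ of the next proposition. The forcing term is needed in Section~\ref{s:sharp}.

\begin{prop}\label{p:difference}
Let $u_\pm$ be as in Theorem~\ref{t:uniqueness}, except that $\p_tu_-=\N(u_-)+f$ with $f\in L^2_t(L^2\cap L^\infty)$. Then
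\[ \norm{(u_+-u_-)(t)}_2\le C\exp\Big(C\int_0^t(\ka^2+\norm f_\infty^2)\Big)\Big(\norm{(u_+-u_-)(0)}_2+\int_0^t\norm f_2\Big). \]
\end{prop}

\begin{proof}
Put $m=\frac12(u_++u_-)$, $w=\frac12(u_+-u_-)$ and $|w|_1=|w|+|Dw|$. Then $|w|_1\les1$. By \eqref{e:nondiv}, $\N$ is affine in the second derivatives. So for $|\theta|\le1$ we have pointwise
\[ |\p_\theta^2\N(m+\theta w)|\les\ka|w|_1,\qquad|\p_\theta^3\N(m+\theta w)|\les\ka|w|_1^2 . \]
Take the even and the odd part of the Taylor expansion at $\theta=\pm1$. This gives
\begin{equation}\label{e:mw}
\p_tm=\N(m)+O(\ka|w|_1)+\tfrac12f,\qquad\p_tw=\N'(m)w+O(\ka|w|_1^2)-\tfrac12f .
\end{equation}

The function $t\mapsto E(m,w)$ is absolutely continuous, with derivative $E'(m,w)[\p_tm,\p_tw]$. To see this, mollify $m$ and $w$ in time. They are bounded in $W^{1,\infty}$ and converge in $L^2_tH^2$, while their time derivatives converge in $L^2_tL^2$. So $Qw$ and $\mathcal R$ converge in $L^2_tL^2$, and we may pass to the limit in \eqref{e:dE}.

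By Lemma~\ref{l:linearized}, \eqref{e:dE} and \eqref{e:mw},
\begin{align*}
\Big|\frac d{dt}E\Big|&\les\ka^2\norm w_2^2+\int\Big(|w|\big(\ka|w|_1^2+|f|\big)+\big(\ka|w|^2+|w||Dw|\big)\big(\ka|w|_1+|f|\big)\Big)\\
&\les(\ka^2+\norm f_\infty^2)\norm w_2^2+\norm f_2\norm w_2+\ka Y,
\end{align*}
where $Y=\int|w||Dw|^2$. An integration by parts gives
\[ \int|Dw|^4\les\int|w||Dw|^2|D^2w|\les\ka Y . \]
Hence $Y\le\norm w_2\norm{Dw}_4^2\les\norm w_2(\ka Y)^{1/2}$, that is, $Y\les\ka\norm w_2^2$. Since $E\simeq\norm w_2^2$, Gronwall's inequality finishes the proof.
\end{proof}

\section{Sharpness of the exponent}\label{s:sharp}

\subsection{Idea of proof}

A zonal spherical harmonic stays concentrated at the poles under the linear flow. This is the example that saturates the endpoint Strichartz estimate in \cite{BGT}. We perturb the round sphere by such a harmonic. Its peak occupies a small set, so the nonlinear terms are small in $L^2$, and the true solution keeps the peak.

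\subsection{Proof of Theorem~\ref{t:sharp}}

Let $F_*(x)=(x,0)$ for $x\in S^n\subset\R^{n+1}$. The normal frame $e_1=(x,0)$, $e_2=(0,1)$ is parallel. Orient $S^n$ so that $Je_1=e_2$, and identify sections with complex functions $w=w^1+iw^2$.

Put $\rho=1+w^1$. The graph of $w$ has metric $\rho^2g_*+\sum_aDw^a\otimes Dw^a$. Its volume density is a smooth function
\[ \mathcal V(w,Dw)=\rho^n+\tfrac12\rho^{n-2}|Dw|^2+O(|Dw|^4). \]
Since $-H$ is the gradient of the volume, \eqref{e:ham} reads $\N(w)=i\rho^{-n}(\dv\mathcal V_{Dw}-\mathcal V_w)$. Therefore $\N$ is unchanged when an imaginary constant is added to $w$, and
\[ \N(w)=-in+\mathcal Lw+\Q(w),\qquad\mathcal Lw=i(\Delta w+n\re w), \]
where, for $|w|\le r_*$ and $|Dw|\le1$,
\begin{equation}\label{e:Q}
|\Q(w)|\les|w|^2+|w||D^2w|+|Dw|^2(1+|D^2w|).
\end{equation}

\emph{Step 1: the approximate solution.} Let $Z_k$ be the zonal harmonic of degree $k$ that equals $1$ at the north pole. Then $-\Delta Z_k=\mu Z_k$ with $\mu=k(k+n-1)$. The classical bound for Gegenbauer polynomials \cite[Section 7.32]{Sz} gives $|Z_k|\les(1+kd)^{-(n-1)/2}$, where $d$ is the distance to the nearer pole. So
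\[ \norm{Z_k}_\infty\les1,\qquad\norm{Z_k}_2\les k^{-(n-1)/2},\qquad\norm{Z_k}_4^2\les k^{-n/2}\sqrt{\log k}, \]
and by Bernstein's inequality each derivative costs a factor $k$.

Fix $R\ge1$ and $0<T\le r_*/(2n)$. From now on implicit constants may depend on $R$ but not on $k$. The function
\[ z=R\mu^{-1}Z_k\big(\cos\Omega t-i\sqrt{1-n/\mu}\,\sin\Omega t\big),\qquad\Omega=\sqrt{\mu(\mu-n)}, \]
solves $\p_tz=\mathcal Lz$. It satisfies
\begin{equation}\label{e:z}
\norm z_{H^\tau}\les k^{\tau-\si_0},\quad\norm{D^jz}_\infty\les k^{j-2},\quad\norm{\Q(z)}_\infty\les1,\quad\norm{\Q(z)}_2\les k^{-\si_0-\frac12}\sqrt{\log k}.
\end{equation}
The graph $z-int$ solves \eqref{e:graph} with forcing term $-\Q(z)$.

\emph{Step 2: the exact solution.} Let $u=w-int$ be the smooth solution with $u(0)=z(0)$, and put $e=w-z$. Suppose that on some interval $[0,T']\subset[0,T]$,
\begin{equation}\label{e:boot2}
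\norm e_{L^\infty H^{\si_0}}+\norm e_{L^2W^{2,\infty}}\le\vep_1 .
\end{equation}
Here $\vep_1=\vep_1(n)\le1$ is so small that \eqref{e:boot2} implies $|u|\le\frac78r_*$ and $|Du|\le1$ for large $k$. Then $u$ is bounded in $L^\infty H^{\si_0}\cap L^2W^{2,\infty}$, uniformly in $k$. Proposition~\ref{p:difference} and Lemma~\ref{l:tame} give
\[ \norm e_2\les k^{-\si_0-\frac12}\sqrt{\log k},\qquad\norm w_{H^K}+\norm e_{H^K}\les k^{K-\si_0}\quad\text{for all integers }K\ge\si_0 . \]
Interpolate with $K$ large and use the Sobolev embedding. For every $\tau\ge0$, $j\ge0$ and $\vep>0$ we obtain
\begin{equation}\label{e:e}
\norm e_{H^\tau}\les k^{\tau-\si_0-\frac12+\vep},\qquad\norm{D^je}_\infty\les k^{j-2+\vep}.
\end{equation}

Now insert $w=z+e$ in \eqref{e:Q}. The products without a factor $e$ were estimated in \eqref{e:z}. In each of the others, put one factor $e$ in $L^2$ and the remaining factors in $L^\infty$. This gives $\norm{\Q(w)}_2\les k^{-\si_0-\frac12+\vep}$ for every $\vep>0$. By \eqref{e:div} and Moser's estimate, $\norm{\Q(w)}_{H^K}\les k^{K+2-\si_0}$. Interpolating once more with $K$ large, we find
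\[ \norm{\Q(w)}_{H^{\si_0+1/4}}+\norm e_{H^{\si_0+1/4}}\les k^{-1/8}. \]

On a closed manifold, $\norm{e^{it\Delta}\varphi}_{L^p([0,1];L^q)}\les\norm\varphi_{H^{1/p}}$ for the pairs $(p,q)$ of Theorem~\ref{t:Tataru}; see \cite[Theorem 1]{BGT}. Taking $p=3$ and using the Sobolev embedding, we get
\[ \norm{e^{it\Delta}\varphi}_{L^2([0,1];W^{2,\infty})}\les\norm\varphi_{H^{\si_0+1/4}} . \]
Since $\p_te-i\Delta e=in\re e+\Q(w)$ and $e(0)=0$, Duhamel's formula gives $\norm e_{L^2W^{2,\infty}}\les k^{-1/8}$. So for large $k$, \eqref{e:boot2} holds with $\vep_1/2$ in place of $\vep_1$. By continuity and Lemma~\ref{l:smooth}, the solution exists on $[0,T]$ and satisfies \eqref{e:boot2} there.

\emph{Step 3: conclusion.} For large $k$ we have $|\Delta z|\ge R/2$ at the north pole, for all $t$. Also $|D^2u|\le C_n(1+|A|)$, because $|Du|\le1$. With \eqref{e:boot2} this gives
\[ \int_0^T\norm A_\infty^2dt\ge c_nR^2T-C_n , \]
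where $c_n$ and $C_n$ depend only on $n$. For large $j$ take $T_j=1/j$ and $R=j$. Then choose $k$ so large that the above applies and $\norm{z(0)}_{H^{\si_0-1/j}}\le1/j$. The immersions $F_j=F_*+z(0)$ have the required properties. \qed

\section{Appendix}

We first show that immersions can be written as normal graphs.

\begin{lem}\label{l:graph}
Let $F$ be a $C^1$ immersion of a closed manifold. There is a reference immersion $F_*$ such that every $\tilde F$ in a $C^1$ neighbourhood of $F$ has the form $(F_*+u)\circ\pi$, where $\pi$ is a $C^1$ diffeomorphism, $|u|\le r_*/2$ and $|Du|\le1$. If $\tilde F\in H^\si$ with $\si>\si_0$, then $u\in H^\si$, and $u$ depends continuously on $\tilde F$ in this norm.

The same holds for $\Sigma=\R^n$ if $\p^2F\in H^{\si-2}$, the metric of $F$ is comparable to the Euclidean one, and $\tilde F-F$ is small in $H^\si$.
\end{lem}

\begin{proof}
Let $F_*$ be the mollification of $F$ at scale $\ell$ with an even kernel, using charts in the closed case. Since $\p F$ is uniformly continuous, as $\ell\to0$ we have uniformly
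\[ |F-F_*|=o(\ell),\qquad|\p F-\p F_*|=o(1),\qquad|\p^2F_*|=o(1/\ell). \]
So $F_*$ is a reference immersion and $\ell=o(r_*)$. In the Euclidean case we also have $F-F_*\in H^\si$. We take the neighbourhood of $F$ so small that $\tilde F$ satisfies the first two bounds as well.

Consider the map $(y,\xi)\mapsto F_*(y)+\xi$ on the part of $N_*$ where $d(y,x)<\ell$ and $|\xi|<\ell$. After rescaling by $\ell$, it is $C^1$-close to a linear isometry. So there is a unique point $(\pi(x),\xi(x))$ in this set with $\tilde F(x)=F_*(\pi(x))+\xi(x)$. It is a smooth function of $(x,\tilde F(x)-F_*(x))$ with bounded derivatives, and it equals $(x,0)$ when $\tilde F(x)=F_*(x)$. Differentiation gives $d\pi=\Id+o(1)$ and $D\xi=o(1)$. Thus for small $\ell$ the map $\pi$ is a diffeomorphism, and $u=\xi\circ\pi^{-1}$ has the stated bounds. The assertions about $H^\si$ follow because composition and inversion of $H^\si$ diffeomorphisms are continuous for $\si>\frac n2+1$ \cite{IKT}.
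\end{proof}

Next we compare the derivatives of $A$ with those of $u$. Start from $A=\Pi_u\p^2u+\Psi[u]$, and note that the Christoffel symbols have the form $\Psi[u]\p^2u+\Psi[u]$. By induction on $k$, in each chart
\begin{equation}\label{e:forward}
\n^kA=\Pi_u\p^{k+2}u+\Psi_0[u]+\sum\Psi_{j_1\dots j_l}[u]\;\p^{j_1+1}u\cdots\p^{j_l+1}u .
\end{equation}
Here $\Psi_0[0]=\n^kA_*$, and the sum runs over $l\ge1$ and $1\le j_i\le k$ with $\sum j_i\le k+1$. Solving for $\p^{k+2}u$ and using induction again, we find for graphs of bounded slope
\begin{equation}\label{e:reverse}
|\p^{k+2}u|\les1+\sum|\n^{j_1}A|\cdots|\n^{j_l}A| ,
\end{equation}
where now the sum runs over $l\ge1$ and $j_i\ge0$ with $\sum(j_i+1)\le k+1$.

\begin{lem}\label{l:norms}
Let $u\in H^\infty$ with $|u|\le r_*$ and $\norm u_{H^{\si_0}}\le M$. For every integer $k\ge0$,
\[ 1+\norm u_{H^{k+2}}\simeq1+\norm{\n^kA}_2 , \]
with constants depending only on $F_*$, $k$ and $M$.
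\end{lem}

\begin{proof}
Let $\eta=\frac1{2(k+1)}$. We claim that the lower order terms in \eqref{e:forward} are $O(1+\norm u_{H^{k+2-\eta}})$ in $L^2$. This is clear for $\Psi_0[u]$ and for $l=1$.

For $l\ge2$ put $m=\sum j_i$ and $\theta_i=j_i/m$. Then $\sum\theta_i=1$ and $1-\theta_i\ge2\eta$. The Sobolev embedding gives $\norm u_{W^{j_i+1,2/\theta_i}}\les\norm u_{H^{\tau_i}}$, where
\[ \tau_i=(1-\theta_i)\big(\tfrac n2+1\big)+\theta_i(m+1)\le(1-\theta_i)\si_0+\theta_i(k+2-\eta). \]
So the $i$-th factor is $O(M^{1-\theta_i}\norm u_{H^{k+2-\eta}}^{\theta_i})$ in $L^{2/\theta_i}$, and the claim follows from H\"older's inequality.

Finally, $\Pi_u$ is uniformly invertible, and $\norm u_{H^{k+2-\eta}}\le\vep\norm u_{H^{k+2}}+C_\vep M$ for every $\vep>0$. The lemma follows.
\end{proof}

\end{document}
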